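\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\dbar}{\bar{\partial}}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\theoremstyle{plain}
\newtheorem{que}{Question}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}

\title{Four-Legged Tables on Uneven Floors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove Martin's conjecture that a table whose four feet lie on a circle can be balanced on every sufficiently gentle floor. The proof compares the floor with a best-fitting sphere, using the affine relation among the four feet. For bounded floors the circle condition is also necessary. For floors extending over the whole plane it is not: there we show that a table can be balanced on all sufficiently gentle floors exactly when its feet form a convex quadrilateral.
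\end{abstract}

\section{Introduction}
A square table that wobbles on an uneven floor can be steadied by turning it. Martin \cite{Martin} proved this for floors of moderate slope. Baritompa, L\"owen, Polster and Ross \cite{BLPR} used Livesay's theorem \cite{Livesay} to balance every rectangular table on every continuous floor. Martin conjectured that it is enough for the four feet to lie on a circle. Khesin and Tabachnikov \cite[Problem 11]{KT} record the conjecture together with its converse.

To our knowledge, the conjecture has been proved only for tables with special symmetry. The argument for rectangles does not extend, because Karasev \cite{Karasev} showed that the analog of Livesay's theorem fails for general concyclic quadruples. The table is allowed to tilt here. Asking for a level table leads to a different problem, studied in \cite{Fenn, ConvexTable, YangZhou}.

We identify $\R^3$ with $\C\times\R$.

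\begin{defi}
A table is a set $Q$ of four distinct points in $\R^3$, called its feet. It is cyclic if the feet lie on a circle, and convex if they are the vertices of a strictly convex planar quadrilateral. A floor over $\Omega\subset\C$ is the graph of a Lipschitz function $g\colon\Omega\to\R$. Its slope is the Lipschitz constant $\Lip g$, and its oscillation is $\osc g=\sup g-\inf g$. We say $Q$ stands on the floor if some rigid motion of $\R^3$ maps $Q$ into the graph.
\end{defi}

\begin{thm}
\label{main bounded}
Let $Q$ be a cyclic table with circumradius $r$. There is an $\varepsilon>0$, depending only on the similarity class of $Q$, such that $Q$ stands on every floor over a disk of radius $3r$ which satisfies
\begin{equation*}
    (1+\Lip g)\cdot\osc g\leq \varepsilon r.
\end{equation*}
In particular, $Q$ stands on every floor of sufficiently small slope over this disk. If a table is not cyclic, then over any disk there are smooth floors of arbitrarily small slope on which it does not stand.
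\end{thm}

Thus, for gentle floors in a bounded room, both the conjecture and its converse hold. The converse fails when the floor is infinite.

\begin{thm}
\label{main infinite}
The following are equivalent for a table $Q$.
\begin{enumerate}[(i)]
    \item There is an $\varepsilon>0$ such that $Q$ stands on every floor over $\C$ of slope at most $\varepsilon$.
    \item $Q$ is convex.
\end{enumerate}
\end{thm}

\begin{cor}
Let $Q$ be a cyclic table. Every $C^1$ surface in $\R^3$ contains a congruent copy of $tQ$ for all sufficiently small $t>0$. On any floor over $\C$ of finite oscillation, whatever its slope, $tQ$ stands for all sufficiently large $t$.
\end{cor}
\begin{proof}
Near one of its points, a $C^1$ surface is a graph over its tangent plane, and the slope of this graph over the disk of radius $3tr$ tends to zero with $t$. In the second case, $(1+\Lip g)\osc g\leq\varepsilon tr$ for large $t$. Theorem \ref{main bounded} gives both claims.
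\end{proof}

The weights in our proof also appear in inscription problems. Greene and Lobb \cite{CyclicPaper} attach to a cyclic quadrilateral a weighted sum of area forms which vanishes on the family of its similar copies. Related area identities appear in \cite{Karasev, Tao, AA, Matschke}. Naseri Sadr \cite{NS} showed that such a diagonal form persists in constant curvature, with weights that depend only on the angles of the quadrilateral. We use these weights, which are the coefficients of the affine relation among the feet, on all large spheres at once. No Floer theory is needed.

To first order, the wobble of a cyclic table has mean zero over a full turn. This observation is old, but it is not a proof, since the first-order term may be smaller than the error. That term vanishes identically on a sphere. We therefore measure the floor against the sphere that fits it best, and we show that the first-order term then dominates.

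Section \ref{sec bounded} establishes this estimate and proves Theorem \ref{main bounded}. Section \ref{sec infinite} treats infinite floors and proves Theorem \ref{main infinite}. Section \ref{sec conclusion} lists what remains open.

\section{Tables on a Bounded Floor}
\label{sec bounded}
\subsection{Diagonal weights}
Let $Q$ be a convex table with feet $q_1,\dots,q_4\in\C$ in cyclic order. We choose the origin, the scale and the labels so that $1=|q_1|\geq|q_j|$ for all $j$. If $Q$ is cyclic, we take its circumcenter as the origin.

We write $B_s$ for the open disk of radius $s$ about $0$, and $\partial,\dbar$ for the Wirtinger derivatives. We put $\zeta=e^{i\theta}$ and normalize $d\theta$ to have total mass one on $S^1$. Unless stated otherwise, the letter $C$ and the constants in $O(\cdot)$ depend only on $Q$ and on choices made in terms of $Q$.

\begin{lem}
\label{weights}
There are non-zero real numbers $a_1,\dots,a_4$ with
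\begin{equation}
\label{affine relation}
    \sum_j a_j=0,\qquad \sum_j a_jq_j=0,
\end{equation}
such that $\tau=\sum_j a_j|q_j|^2$ and $c=\sum_j a_jq_j^2$ satisfy $0\leq\tau<|c|$. Moreover, $\tau=0$ if and only if $Q$ is cyclic.
\end{lem}
\begin{proof}
Let $o$ be the intersection of the diagonals. Write $q_1=o+\alpha e$, $q_3=o-\alpha'e$, $q_2=o+\beta f$ and $q_4=o-\beta'f$, where $\alpha,\alpha',\beta,\beta'>0$ and $e\neq\pm f$ are unit complex numbers. The numbers
\begin{equation*}
    a_1=\frac{\alpha'}{\alpha+\alpha'},\quad a_3=\frac{\alpha}{\alpha+\alpha'},\quad a_2=-\frac{\beta'}{\beta+\beta'},\quad a_4=-\frac{\beta}{\beta+\beta'}
\end{equation*}
satisfy \eqref{affine relation}. Hence $\tau$ and $c$ are unchanged by translating $Q$, and we find $\tau=\alpha\alpha'-\beta\beta'$ and $c=\alpha\alpha'e^2-\beta\beta'f^2$. Since $e^2\neq f^2$, we have $|c|>|\tau|$. By the intersecting chords theorem and its converse, $\tau=0$ exactly when $Q$ is cyclic. If $\tau<0$, change the signs of all the $a_j$.
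\end{proof}

For a smooth real function $G$, the second-order term of $\sum_j a_jG(x+\zeta q_j)$ is
\begin{equation}
\label{second order}
    \frac12\sum_j a_j\nabla^2G[\zeta q_j,\zeta q_j]=\tau\,\partial\dbar G+\re\big(c\,\zeta^2\partial^2G\big).
\end{equation}

\begin{rem}
For cyclic $Q$, the $a_j$ are the weights of the diagonal form, and $a_2/a_4$ is the constant $a$ of \cite[Lemma 2.4]{NS}. Indeed, let $p_1,\dots,p_4$ range over the quadrilaterals similar to $Q$ on any round sphere with area form $\omega$. The contraction of $\sum a_jp_j^*\omega$ with an infinitesimal rotation $\xi$ is a multiple of $d\langle\xi,\sum a_jp_j\rangle=0$. The orbits of the rotation group have codimension one, so $\sum a_jp_j^*\omega=0$. By Stokes' theorem, the weighted sum of the areas enclosed by the four vertices vanishes for a contractible loop of such quadrilaterals. Equation \eqref{mean zero} below is the linear form of this identity.
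\end{rem}

\subsection{A stability estimate}
Let $P=\overline{B_{3/2}}\times S^1$, and define $p_j^0\colon P\to\C$ by $p_j^0(x,\theta)=x+\zeta q_j$. These maps give the feet of the table on a flat floor. They take the interior of $P$ into the disk $D=B_{5/2}$.

Let $\K$ be the space of real affine functions on $\C$ if $\tau\neq0$. If $\tau=0$, let $\K$ be the span of the affine functions and $|y|^2$.

\begin{lem}
\label{kernel}
If a real function $h\in L^1_{\mathrm{loc}}(D)$ satisfies $\sum_j a_j\,h\circ p_j^0=0$ almost everywhere on $P$, then $h\in\K$.
\end{lem}
\begin{proof}
The equation commutes with translations, and $\K$ is finite-dimensional. After mollifying, and shrinking the radii $3/2$ and $5/2$ by the same small amount, we may therefore assume that $h$ is smooth.

We first eliminate three of the four terms, as in Abel's method for functional equations. Consider the vector fields $V_l=-i\partial_\theta-\zeta q_l\partial_x+\bar\zeta\bar q_l\partial_{\bar x}$. For a smooth function $F$, we have
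\begin{equation*}
    V_l\big(\zeta^k F\circ p_j^0\big)=\Big(k\zeta^kF+\zeta^{k+1}(q_j-q_l)\partial F-\zeta^{k-1}(\bar q_j-\bar q_l)\dbar F\Big)\circ p_j^0,
\end{equation*}
where the composition affects only $F$ and its derivatives. Call $\sum_{|k|\leq m}\zeta^kF_k\circ p_j^0$ an expression of type $(j,m)$. The operator $\prod_{|k|\leq n}(V_l-k)$ annihilates expressions of type $(l,n)$. For $j\neq l$, it takes type $(j,m)$ to type $(j,m+2n+1)$, and the new top coefficient is $(q_j-q_l)^{2n+1}\partial^{2n+1}F_m$.

Apply these operators to the equation with $(l,n)=(4,0)$, then $(3,1)$, then $(2,4)$. We are left with $\sum_{|k|\leq13}\zeta^kF_k\circ p_1^0=0$, where $F_{13}$ is a non-zero multiple of $\partial^{13}h$. Each $y\in D$ equals $p_1^0(x,\theta)$ for an open set of angles $\theta$, so all the $F_k$ vanish on $D$. Thus $\partial^{13}h=0$, and $\dbar^{13}h=0$ because $h$ is real. It follows that $h$ is a polynomial.

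Suppose $h$ has degree $n\geq2$, with top homogeneous part $h_n$. By \eqref{affine relation} and \eqref{second order}, the part of the equation of degree $n-2$ in $x$ reads $\tau\partial\dbar h_n+\re(c\zeta^2\partial^2h_n)=0$ for all $\zeta$. Since $c\neq0$, we get $\partial^2h_n=\dbar^2h_n=0$ and $\tau\partial\dbar h_n=0$. Hence $h_n$ is a multiple of $|y|^2$ and $\tau=0$.
\end{proof}

The next proposition is a quantitative form of Lemma \ref{kernel}. It allows the maps $p_j^0$ to be perturbed, and this is what lets us apply it on spheres. The proof is a compactness argument of the kind used for Korn's inequality.

\begin{prop}
\label{stability}
There are a constant $C$ and a neighborhood $\mathcal U$ of $(p_1^0,\dots,p_4^0)$ in $C^\infty(P,\C^4)$ with the following property. If $(p_1,\dots,p_4)\in\mathcal U$, and $h$ is a continuous real function on $B_3$ which is orthogonal to $\K$ in $L^2(B_1)$, then
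\begin{equation}
\label{stability eq}
    \int_{B_2}|h|+\int_P\sum_j|h\circ p_j|\leq C\int_P\Big|\sum_j a_j\,h\circ p_j\Big|.
\end{equation}
\end{prop}
\begin{proof}
Suppose not. Then there are maps $p_j^n\to p_j^0$ in $C^\infty$ and functions $h_n$ orthogonal to $\K$ such that the left side of \eqref{stability eq} equals $1$, while $F_n=\sum_j a_j\,h_n\circ p_j^n$ tends to $0$ in $L^1(P)$. For large $n$, each map $x\mapsto p_j^n(x,\theta)$ is injective with Jacobian at least $1/2$. So for every compact $K\subset D$ and every $f\in L^1(K)$,
\begin{equation}
\label{pushforward}
    \int_P(|f|\mathbf 1_K)\circ p_j^n\leq2\int_K|f|.
\end{equation}

\emph{Step 1: $h_n$ is nearly an average of its values on arcs.} Every $y_0\in D$ is the image under $p_1^0$ of an interior point $(x_0,\theta_0)$ of $P$. By the inverse function theorem, there are a closed disk $U$ about $y_0$, a closed interval $I$ about $\theta_0$, and, for large $n$, smooth maps $X^n\colon U\times I\to B_{3/2}$ with $p_1^n(X^n(y,\theta),\theta)=y$. These maps converge in $C^\infty$ to $y-\zeta q_1$, and we may assume they take values in a fixed compact subset of $B_{3/2}$.

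Changing variables shows that $\int_U|h_n|$ is bounded. Hence $h_n$ is bounded in $L^1_{\mathrm{loc}}(D)$. Put $\gamma_j^n(y,\theta)=p_j^n(X^n(y,\theta),\theta)$. The same change of variables gives
\begin{equation*}
    a_1h_n(y)=-\sum_{j=2}^4a_j\,h_n(\gamma_j^n(y,\theta))+o(1)\qquad\text{in }L^1(U\times I).
\end{equation*}
Average this over $\theta$ against a smooth bump function on $I$, and use a partition of unity in $y$. For each compact $K\subset D$, we obtain
\begin{equation}
\label{average}
    h_n=T_nh_n+o(1)\qquad\text{in }L^1(K).
\end{equation}
Here $T_n$ is a finite sum of operators of the form
\begin{equation*}
    h\mapsto\int\psi(y,\theta)\,h(\gamma^n(y,\theta))\,d\theta,
\end{equation*}
where $\psi$ is smooth, compactly supported and independent of $n$, and $\gamma^n\to y+\zeta d$ in $C^\infty$ for some $d\neq0$. On the support of $\psi$, the maps $\gamma^n$ take values in a fixed compact set $K'\subset D$. Using a cutoff, we may assume that $\gamma^n$ is defined on $\C\times S^1$ and equals $y+\zeta d$ outside a fixed compact set. For large $n$, the maps $y\mapsto\gamma^n(y,\theta)$ are then diffeomorphisms with Jacobian close to $1$. In particular, the operators $T_n\colon L^1(K')\to L^1(K)$ are uniformly bounded.

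\emph{Step 2: $h_n$ is precompact in $L^1_{\mathrm{loc}}(D)$.} Apply \eqref{average} on $K$ and again on $K'$. Up to an error tending to $0$ in $L^1(K)$, the function $h_n$ is a finite sum of terms
\begin{equation*}
    \iint\Psi_n(y,\theta,\theta')\,h_n(\Gamma_n(y,\theta,\theta'))\,d\theta\,d\theta'.
\end{equation*}
The amplitudes $\Psi_n$ are bounded in $C^\infty$, and $\Gamma_n\to y+e^{i\theta}d+e^{i\theta'}d'$ in $C^\infty$ with $d,d'\neq0$. On the support of $\Psi_n$, the map $\Gamma_n$ takes values in a fixed compact subset of $D$. The Jacobian of the limit map with respect to $(\theta,\theta')$ is a non-zero multiple of $\sin(\theta-\theta'+\mathrm{const})$, so it vanishes only on a closed null set $Z$.

Fix $\eta>0$, and split the integral with a smooth partition of unity in $(\theta,\theta')$. We take one piece supported in a neighborhood of $Z$ of measure at most $\eta$. We take the other pieces supported in small squares on whose closures the limit map is an embedding.

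Since $y\mapsto\Gamma_n$ is a diffeomorphism with Jacobian close to $1$, the first piece has $L^1(K)$-norm at most $C_K\eta$. For large $n$, we may substitute $z=\Gamma_n(y,\theta,\theta')$ in each of the other pieces. It becomes $\int k_n(y,z)h_n(z)\,dz$, where $k_n$ is bounded in $C^1$ and is supported over a fixed compact subset of $D$ in the variable $z$. These pieces are therefore uniformly bounded and uniformly Lipschitz in $y$. By the Arzel\`a--Ascoli theorem, and because $\eta$ is arbitrary, the sequence $h_n$ is totally bounded in $L^1(K)$.

\emph{Step 3: the limit is zero.} Pass to a subsequence with $h_n\to h$ in $L^1_{\mathrm{loc}}(D)$. By \eqref{pushforward} and the density of continuous functions, $h_n\circ p_j^n\to h\circ p_j^0$ in $L^1$ on compact subsets of the interior of $P$. Hence $\sum_j a_j\,h\circ p_j^0=0$, and $h\in\K$ by Lemma \ref{kernel}. But $h$ is orthogonal to $\K$ in $L^2(B_1)$, so $h=0$.

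\emph{Step 4: no mass escapes to the boundary.} If $|x+\zeta q_j|=5/2$ at a point of $P$, then $|q_j|=1$ and $x=\frac32\zeta q_j$. This can hold for only one $j$. By compactness, there is a closed disk $K_0\subset D$ such that, for large $n$ and at every point of $P$, at most one of the four points $p_j^n$ lies outside $K_0$. All the $a_j$ are non-zero, so we can solve for the value of $h_n$ at that point. This gives
\begin{equation*}
    \sum_j|h_n\circ p_j^n|\leq C|F_n|+C\sum_j(|h_n|\mathbf 1_{K_0})\circ p_j^n .
\end{equation*}
By \eqref{pushforward} and Step 3, the integral of the right side tends to $0$. Also $\int_{B_2}|h_n|\to0$. This contradicts our normalization.
\end{proof}

\subsection{Turning a table on a sphere}
We next bring three feet down to the floor and estimate the height of the fourth. The tilt of a rigid motion with linear part $O$ is $|Oe_3-e_3|$, where $e_3$ is the vertical unit vector.

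\begin{lem}
\label{three feet}
There is an $\varepsilon_0>0$ with the following property. Let $g\colon\C\to\R$ be $L$-Lipschitz, and suppose $(1+L)\eta\leq\varepsilon_0$. Let $A$ be a rigid motion of tilt at most $\eta$. Write $A(q_j,0)=(p_j,z_j)$ and $h_j=g(p_j)-z_j$, and assume $|h_j|\leq\eta$ for all $j$. Then there is a rigid motion $A'$, depending continuously on $A$ and moving each foot by $O(\eta)$ from its position under $A$, which puts the first three feet on the floor. If it puts the fourth foot at signed height $t$ above the floor, then $m=-a_4t$ satisfies
\begin{equation}
\label{wobble}
    \Big|m-\sum_j a_jh_j\Big|\leq C(1+L)\eta\sum_j|h_j|.
\end{equation}
\end{lem}
\begin{proof}
For $u=(u_0,u')\in\R\times\C$, put $\ell_u(q)=u_0+\langle u',q\rangle$. Let $M_u$ be the rotation through the angle $|u'|$ about the horizontal axis through $0$ perpendicular to $u'$, raising the direction $u'$, followed by the vertical translation by $u_0$. Then $M_u$ is smooth in $u$, and $M_u(q,0)=(q,\ell_u(q))+O(|u|^2)$ for $|q|\leq1$.

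The linear map $S(u)=(\ell_u(q_j))_{j\leq3}$ is invertible because $q_1,q_2,q_3$ are not collinear. Let $\mathcal B$ be the ball $|u|\leq4\Vert S^{-1}\Vert\eta$. On $\mathcal B$, we have
\begin{equation*}
    AM_u(q_j,0)=\big(p_j+v_j(u),\ z_j+\ell_u(q_j)+v_j'(u)\big),
\end{equation*}
where $v_j$ and $v_j'$ vanish at $0$ and have derivatives of size $O(\eta)$. The height of this foot above the floor is therefore
\begin{equation*}
    t_j(u)=\ell_u(q_j)-h_j+e_j(u),\qquad e_j=v_j'-\big(g(p_j+v_j)-g(p_j)\big).
\end{equation*}
Here $e_j(0)=0$ and $\Lip e_j\leq C(1+L)\eta$.

If $\varepsilon_0$ is small, the map $u\mapsto S^{-1}\big((h_j-e_j(u))_{j\leq3}\big)$ takes $\mathcal B$ to itself and has Lipschitz constant at most $1/2$. Its fixed point $u$ depends continuously on $A$, satisfies $|u|\leq C\sum_j|h_j|$, and solves $t_1=t_2=t_3=0$. Put $A'=AM_u$. Since $\sum_j a_j\ell_u(q_j)=0$ by \eqref{affine relation}, we get
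\begin{equation*}
    -a_4t_4=-\sum_j a_jt_j=\sum_j a_jh_j-\sum_j a_je_j(u),
\end{equation*}
and \eqref{wobble} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main bounded}]
Let $Q$ be cyclic. After scaling and translating, $r=1$, the floor lies over $B_3$, and $g(0)=0$. Put $L=\Lip g$ and $\delta=\osc g$, so that $|g|\leq\delta$ on $B_3$ and $(1+L)\delta\leq\varepsilon$. Extend $g$ to an $L$-Lipschitz function on $\C$. All the feet considered below lie over $B_3$ when $\varepsilon$ is small.

We first choose the sphere. For $\lambda=(\lambda_0,\lambda_1,\lambda_2)\in\R\times\C\times\R$ near $0$, the equation
\begin{equation*}
    z=\lambda_0+\langle\lambda_1,y\rangle+\lambda_2(|y|^2+z^2)
\end{equation*}
defines a sphere or a plane $\Sigma_\lambda$. Its signed curvature is $k=2\lambda_2(1+|\lambda_1|^2-4\lambda_0\lambda_2)^{-1/2}$. The part of $\Sigma_\lambda$ near $B_4\times\{0\}$ is the graph of a function $\sigma_\lambda$, which is smooth in $(\lambda,y)$.

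We have $\sigma_0=0$, and the derivative of $\sigma_\lambda$ at $\lambda=0$ is the isomorphism $\lambda\mapsto\lambda_0+\langle\lambda_1,y\rangle+\lambda_2|y|^2$ onto $\K$. Apply the inverse function theorem to the $L^2(B_1)$-projection of $\sigma_\lambda$ onto $\K$. It gives a $\lambda$ with $|\lambda|\leq C\delta$ such that
\begin{equation*}
    h=g-\sigma_\lambda
\end{equation*}
is orthogonal to $\K$ in $L^2(B_1)$. Note that $|h|\leq C\delta$ on $B_3$.

Now we turn the table on $\Sigma_\lambda$. For $|x|\leq3/2$, let $\nu$ be the upward unit normal of $\Sigma_\lambda$ at $(x,\sigma_\lambda(x))$. Let $O_x$ be the rotation about a horizontal axis which takes $e_3$ to $\nu$, and let $R_\theta$ be the rotation through $\theta$ about $e_3$. The rigid motion
\begin{equation*}
    A_{x,\theta}(v)=(x,\sigma_\lambda(x))+\frac{k}{1+\sqrt{1-k^2}}\,\nu+O_xR_\theta v
\end{equation*}
has tilt $O(\delta)$, and it maps the unit circle of $\C\times\{0\}$ onto a circle in $\Sigma_\lambda$. Thus $A_{x,\theta}(q_j,0)=(p_j,\sigma_\lambda(p_j))$ for smooth maps $p_j\colon P\to\C$. These maps depend smoothly on $\lambda$ and equal $p_j^0$ at $\lambda=0$. So they lie in the neighborhood $\mathcal U$ of Proposition \ref{stability} when $\varepsilon$ is small.

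Write $q_j=e^{i\theta_j}q_1$. Then $p_j(x,\theta)=p_1(x,\theta+\theta_j)$, and since $\sum a_j=0$, we get
\begin{equation}
\label{mean zero}
    \int_{S^1}\sum_j a_j\,h(p_j(x,\theta))\,d\theta=0
\end{equation}
for every $x$, whatever the curvature $k$.

Put $F=\sum_j a_j\,h\circ p_j$ and $N=\int_P\sum_j|h\circ p_j|$. Apply Lemma \ref{three feet} to each $A_{x,\theta}$ with $\eta=C\delta$. We obtain a continuous function $m$ on $P$ with
\begin{equation}
\label{m vs F}
    |m-F|\leq C\varepsilon\sum_j|h\circ p_j|,
\end{equation}
and $Q$ stands on the floor if $m$ has a zero. Suppose it has none. Since $P$ is connected, $m$ has constant sign. By \eqref{mean zero} and \eqref{m vs F},
\begin{equation*}
    \int_P|m|=\Big|\int_Pm\Big|=\Big|\int_P(m-F)\Big|\leq C\varepsilon N.
\end{equation*}
Hence $\int_P|F|\leq C\varepsilon N$, and Proposition \ref{stability} gives $N\leq C\varepsilon N$. For small $\varepsilon$ this forces $N=0$. Then \eqref{m vs F} gives $m=0$, which is a contradiction. This proves the first assertion.

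A floor of slope $L\leq1$ over a disk of radius $3r$ has $(1+L)\osc g\leq12Lr$, which gives the second assertion. Finally, let $Q$ be any table which is not cyclic. If its feet are not coplanar, it does not stand on a plane. If they are coplanar, it does not stand on a cap of any sphere, because plane sections of a sphere are circles. Caps of large spheres have arbitrarily small slope over a given disk.
\end{proof}

\section{Tables on an Infinite Floor}
\label{sec infinite}
\subsection{A density that cancels the Hessian}
In this section $Q$ is convex but not cyclic, so $0<\tau<|c|$ and $\K$ consists of the affine functions. The wobble no longer has mean zero over a turn. We restore the cancellation by weighting the positions of the table unevenly. The construction rests on the classical fact that the cofactor matrix of a Hessian is divergence free.

Since $|c|/\tau>1$, we can fix $\gamma\in(0,1/2)$ with $(1-\gamma)/\gamma<|c|/\tau$.

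\begin{lem}
\label{density}
For $1\leq\Lambda\leq R$, there are positive smooth functions $W$ on $\C$ and $w$ on $\C\times S^1$ with the following properties, where $C$ does not depend on $\Lambda$ or $R$.
\begin{enumerate}[(i)]
    \item $W$ is integrable, and for fixed $\Lambda$ it is pointwise non-decreasing in $R$.
    \item $C^{-1}W\leq w\leq CW$, $\ |\nabla W|\leq CW$, and $|\nabla_xw|\leq C\Lambda^{-1}w$.
    \item For every smooth real function $G$ with bounded first and second derivatives,
    \begin{equation*}
        \Big|\iint w\cdot\big(\tau\,\partial\dbar G+\re(c\,\zeta^2\partial^2G)\big)\,d\theta\,dx\Big|\leq C\Lambda^{2-2\gamma}R^{2\gamma-1}\sup|\nabla G|.
    \end{equation*}
\end{enumerate}
\end{lem}
\begin{proof}
Let $U(x)=(1+|x|^2)^\gamma$ and $\chi(x)=(1+|x|^2)^{-2}$. We have
\begin{equation*}
    \partial\dbar U=\gamma(1+\gamma|x|^2)(1+|x|^2)^{\gamma-2},\qquad \dbar^2U=-\gamma(1-\gamma)x^2(1+|x|^2)^{\gamma-2}.
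\end{equation*}
Define
\begin{equation*}
    b(x)=-\frac{\tau\,\dbar^2U}{c\,\partial\dbar U}=\frac{\tau(1-\gamma)x^2}{c(1+\gamma|x|^2)}.
\end{equation*}
Our choice of $\gamma$ gives $\sup|b|<1$. Put
\begin{equation*}
    W(x)=\chi(x/R)\,(\partial\dbar U)(x/\Lambda),\qquad w(x,\theta)=W(x)\,\frac{1-|b(x/\Lambda)|^2}{|\zeta^2-b(x/\Lambda)|^2}.
\end{equation*}
Property (i) is clear. Property (ii) holds because $b$, $\log\chi$ and $\log\partial\dbar U$ have bounded gradients, and $\sup|b|<1$.

The last factor of $w$ is a Poisson kernel. Its integral over $\theta$ is $1$, and its integral against $\zeta^2$ is $b(x/\Lambda)$. So the integral over $\theta$ in (iii) equals
\begin{equation*}
    \tau\chi(x/R)\big(\partial\dbar U\,\partial\dbar G-\re(\dbar^2U\,\partial^2G)\big)=\frac\tau8\,\chi(x/R)\sum_{k,l}N_{kl}(x/\Lambda)\,G_{kl}(x).
\end{equation*}
Here the derivatives of $U$ are evaluated at $x/\Lambda$, the $G_{kl}$ are the second partial derivatives of $G$, and $N$ is the cofactor matrix of $\nabla^2U$.

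The rows of $N$ are divergence free, and $|N(x)|\leq C|x|^{2\gamma-2}$. Integrating by parts once, we bound the integral in (iii) by
\begin{equation*}
    C\sup|\nabla G|\int R^{-1}|\nabla\chi|(x/R)\,|x/\Lambda|^{2\gamma-2}\,dx=C\Lambda^{2-2\gamma}R^{2\gamma-1}\sup|\nabla G|\int|\nabla\chi(y)|\,|y|^{2\gamma-2}\,dy .
\end{equation*}
The last integral is finite.
\end{proof}

\subsection{Comparison with tangent planes}
Let $g\colon\C\to\R$ be $\varepsilon$-Lipschitz. Fix a smooth radial function $\varphi\geq0$ of integral one supported in $B_1$, and put
\begin{equation*}
    G=g*\varphi,\qquad\rho=g-G.
\end{equation*}
Then $|\rho|\leq\varepsilon$, and $|\nabla^kG|\leq C_k\varepsilon$ for every $k\geq1$. Define
\begin{equation*}
    E(x)=\inf_{\ell\in\K}\int_{x+B_2}|g-\ell|,\qquad H(x)=\sup_{x+B_2}|\nabla^2G|,\qquad\E=\int WE.
\end{equation*}
The function $E$ is continuous and bounded, so $\E$ is finite. By Lemma \ref{density}(ii), $W$ changes by a bounded factor over any bounded distance. We use this without further comment.

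\begin{lem}
\label{roughness}
We have $\int W(|\rho|+H)\leq C\E$.
\end{lem}
\begin{proof}
An affine function $\ell$ satisfies $\ell*\varphi=\ell$. Hence $\rho=(g-\ell)-(g-\ell)*\varphi$ and $\nabla^2G=(g-\ell)*\nabla^2\varphi$. The first identity gives $\int_{x+B_1}|\rho|\leq2E(x)$. The second gives $|\nabla^2G(y)|\leq CE(x)$ whenever $|x-y|\leq1$, and so $H(x)\leq C\int_{x+B_3}E$. Multiply the bounds for $\rho$ and $H$ by $W(x)$ and integrate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main infinite}]
Suppose first that $Q$ is not convex. If its feet are not coplanar, it does not stand on a plane. Otherwise, one foot is a convex combination of the others. Then $Q$ does not stand on the graph of the strictly convex function $\varepsilon\sqrt{1+|y|^2}$, whose slope is $\varepsilon$. Thus (i) implies (ii).

Now let $Q$ be convex. If it is cyclic, Theorem \ref{main bounded} applies. So assume $\tau>0$, and suppose $Q$ does not stand on the graph of an $\varepsilon$-Lipschitz function $g$. We derive a contradiction for small $\varepsilon$.

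Place the table on the tangent planes of the graph of $G$. That is, let $O_x$ be the rotation about a horizontal axis which takes $e_3$ to the upward unit normal at $(x,G(x))$, and put
\begin{equation*}
    A_{x,\theta}(v)=(x,G(x))+O_xR_\theta v.
\end{equation*}
This motion has tilt $O(\varepsilon)$. It takes the $j$th foot to $(p_j,z_j)$, where
\begin{equation*}
    p_j=x+v_j,\qquad v_j=T(x)(\zeta q_j),\qquad z_j=G(x)+\langle\nabla G(x),v_j\rangle.
\end{equation*}
Here $T(x)$ is a real linear map of $\C$ which depends smoothly on $\nabla G(x)$ and equals the identity when $\nabla G(x)=0$. Consequently, $T-\mathrm{Id}$ and each of its derivatives are $O(\varepsilon)$. For fixed $\theta$, $j$ and $s\in[0,1]$, the map $x\mapsto x+sv_j$ is then a diffeomorphism of $\C$. It has Jacobian $1+O(\varepsilon)$ and moves points by less than $2$.

For a function $f$ on $\C$, write $\mathcal Lf=\sum_j a_j\,f\circ p_j$. By \eqref{affine relation}, $\mathcal L$ annihilates affine functions. The numbers $h_j=g(p_j)-z_j$ satisfy
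\begin{equation*}
    \sum_j a_jh_j=\mathcal Lg,\qquad|h_j|\leq|\rho(p_j)|+CH(x)\leq C\varepsilon.
\end{equation*}
Lemma \ref{three feet} gives a continuous function $m$ on $\C\times S^1$. It has no zero, so it has constant sign. By \eqref{wobble} and Lemma \ref{roughness},
\begin{equation*}
    \iint w\,|m-\mathcal Lg|\leq C\varepsilon\E.
\end{equation*}
Since $\iint w|m|=|\iint wm|$, it follows that
\begin{equation}
\label{sign step}
    \iint w\,|\mathcal Lg|\leq\Big|\iint w\,\mathcal Lg\Big|+C\varepsilon\E.
\end{equation}

We bound the left side of \eqref{sign step} from below. For each $x_0\in\C$, the maps $(x,\theta)\mapsto p_j(x_0+x,\theta)-x_0$ lie in $\mathcal U$ when $\varepsilon$ is small, uniformly in $x_0$. Choose an affine function $\ell$ such that $g-\ell$ is orthogonal to $\K$ in $L^2(x_0+B_1)$. Proposition \ref{stability}, applied to $g-\ell$, gives
\begin{equation*}
    E(x_0)\leq C\int_{x_0+B_{3/2}}\int_{S^1}|\mathcal Lg|\,d\theta\,dx.
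\end{equation*}
Multiplying by $W(x_0)$ and integrating, we get
\begin{equation}
\label{lower}
    \E\leq C\iint w\,|\mathcal Lg|.
\end{equation}

Next we bound the right side of \eqref{sign step} from above, using $\mathcal Lg=\mathcal L\rho+\mathcal LG$. Put $\eta=\varepsilon+\Lambda^{-1}$. By Lemma \ref{density}(ii), we have $w(x,\theta)=(1+O(\Lambda^{-1}))\,w(y,\theta)$ whenever $|x-y|\leq2$. The substitution $y=p_j$ therefore gives
\begin{equation*}
    \iint w\cdot\rho\circ p_j=\iint w(y,\theta)\rho(y)\,d\theta\,dy+O\Big(\eta\int W|\rho|\Big).
\end{equation*}
The main term does not depend on $j$, and $\sum a_j=0$. Hence $|\iint w\,\mathcal L\rho|\leq C\eta\E$ by Lemma \ref{roughness}.

For $G$, Taylor's formula and \eqref{affine relation} give
\begin{equation*}
    \mathcal LG=\sum_j a_j\int_0^1(1-s)\,\nabla^2G(x+sv_j)[v_j,v_j]\,ds.
\end{equation*}
Substitute $y=x+sv_j$ in each term, and use $v_j=\zeta q_j+O(\varepsilon)$. By \eqref{second order},
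\begin{equation*}
    \iint w\,\mathcal LG=\iint w\cdot\big(\tau\,\partial\dbar G+\re(c\,\zeta^2\partial^2G)\big)+O\Big(\eta\int W|\nabla^2G|\Big).
\end{equation*}
Lemma \ref{density}(iii) bounds the main term, and Lemma \ref{roughness} bounds the error. Combining these estimates with \eqref{sign step} and \eqref{lower}, we arrive at
\begin{equation*}
    \E\leq C_1(\varepsilon+\Lambda^{-1})\,\E+C_1\varepsilon\Lambda^{2-2\gamma}R^{2\gamma-1},
\end{equation*}
where $C_1$ depends only on $Q$.

Fix $\Lambda$ so large, and $\varepsilon$ so small, that $C_1(\varepsilon+\Lambda^{-1})\leq1/2$. Since $\E$ is finite and $\gamma<1/2$, we conclude that $\E\to0$ as $R\to\infty$. But $\E$ is non-negative and non-decreasing in $R$, so $\E=0$. Thus $E$ vanishes identically and $g$ is affine. The floor is then a plane, and $Q$ stands on it. This is the desired contradiction.
\end{proof}

\section{Conclusion}
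\label{sec conclusion}
Both theorems concern gentle floors. Rectangles stand on all continuous floors \cite{BLPR}, but our method does not reach that generality for other tables. The Lipschitz bound enters in Lemma \ref{three feet}, where it controls the effect of the horizontal slip of a foot as the table tilts. Thus the strongest reading of the problem in \cite{KT} remains open.

\begin{que}
Does every cyclic table stand on the graph of every continuous function on $\C$? Does it do so at least when the oscillation is small?
\end{que}

Proposition \ref{stability} is proved by compactness, so our values of $\varepsilon$ are not explicit. We also have no control over them as the table degenerates.

\begin{que}
Is there a single $\varepsilon>0$ such that every cyclic table stands on every floor over $\C$ of slope at most $\varepsilon$?
\end{que}

The rigid motions of $\R^3$ form a six-dimensional group, so a dimension count leaves room for more than four feet. With five feet on a circle, the wobble has two components, and an argument based on its sign no longer applies.

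\begin{que}
Which tables with five or six concyclic feet stand on all sufficiently gentle floors?
\end{que}

\end{document}
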